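\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,vscale=0.74,hscale=0.72]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PB}{\operatorname{PB}}
\newcommand{\PBr}{\overline{\operatorname{PB}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
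\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\RH}{\mathbf{R}\Gamma}

\title{On the ellipsitomic KZB monodromy beyond nilpotent modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calaque and Gonzalez attached a universal Knizhnik--Zamolodchikov--Bernard (KZB) connection to a finite abelian group $\Gamma$, and proved that its monodromy is an isomorphism after prounipotent completion. This is a statement about nilpotent modules. We extend the connection to compact groups $\Gamma$, so that it produces all Fuchsian systems on homogeneous bundles over a power of an elliptic curve. We then determine exactly for which finite dimensional modules the monodromy theorem holds in all cohomological degrees. The monodromy identifies the cohomology of the reduced Lie algebra with that of the reduced pure braid group of the torus if and only if no operator $\sum_{i<j\in S}t_{ij}$ has a negative integer eigenvalue. As applications we describe all triangularizable representations of the pure braid group of the torus, and the deformations of its non-resonant KZB representations.
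\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The universal KZ and KZB connections take values in Lie algebras given by generators and relations, and their monodromy compares these Lie algebras with braid groups. In genus one the comparison has mostly been made after prounipotent completion. The representations of interest in conformal field theory, however, are usually not unipotent. In this paper we start from the ellipsitomic connection of Calaque and Gonzalez \cite{CG}, and find the exact range of modules in which the cohomological form of their monodromy theorem holds.

Throughout, $\tau$ is a point of the upper half plane, $\Lambda=\Z+\tau\Z$ and $E=\C/\Lambda$. We write $\PB_{1,n}$ and $\PBr_{1,n}$ for the fundamental groups of the space $\Conf(E,n)$ of $n$ distinct ordered points of $E$, and of its quotient by translations.

\medskip
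\noindent\textbf{Genus zero.} The monodromy of the KZ connection identifies the Malcev Lie algebra of the pure braid group with the completed Lie algebra of infinitesimal braids \cite{Ko}. There are also results for residues that are not nilpotent. By \cite{ESV,STV}, the cohomology of such a connection is computed by an algebraic complex as soon as certain sums of residues have no integer eigenvalues of a given sign.

\medskip
\noindent\textbf{Genus one.} Calaque, Enriquez and Etingof \cite{CEE} constructed the universal elliptic KZB connection. Its monodromy identifies the prounipotent completion of $\PB_{1,n}$ with a group $\exp(\hat\t_{1,n})$, which reproves a theorem of Bezrukavnikov \cite{Be}. The main theorem of \cite{CG} twists this by a finite quotient $\Gamma$ of $\Lambda$: the completion of $\PB_{1,n}$ relative to $\PB_{1,n}\to\Gamma^n$ is $\exp(\hat\t^\Gamma_{1,n})\rtimes\Gamma^n$. In other words, the monodromy is an equivalence from nilpotent $\Gamma^n$-equivariant $\t_{1,n}^\Gamma$-modules to iterated extensions of characters of $\Gamma^n$. The isomorphism theorems of Toledano Laredo and Yang \cite{TLY} for root systems, and the Hodge theoretic results of Hopper \cite{Ho}, are also prounipotent statements.

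\medskip
\noindent\textbf{Beyond nilpotent modules.} We let $\Gamma$ be any compact group with a morphism $\Lambda\to\Gamma$ of dense image. The Lie algebra $\t_{1,n}^\Gamma$ is then graded by $\Sigma^n$, where $\Sigma$ is the character group of $\Gamma$. It has generators $x_i$, $y_i$ and $t_{ij}^\chi$ ($\chi\in\Sigma$). A \emph{module} will be a finite dimensional graded module on which the $x_i$ are nilpotent. Nothing is required of the $y_i$ and of the $t_{ij}^\chi$. The condition on the $x_i$ is only a normalization: for the largest $\Gamma$, modules are the same thing as Fuchsian systems on homogeneous bundles over $E^n$ (Proposition \ref{prop:universal}).

Every module $V$ carries a monodromy action of $\PB_{1,n}$. It factors through $\PBr_{1,n}$ if $V$ is \emph{reduced}, meaning that $\sum_i x_i$, $\sum_i y_i$ and the diagonal of $\Gamma^n$ act trivially. Let $\bar\t^\Gamma_{1,n}$ be the quotient of $\t^\Gamma_{1,n}$ by these two central elements. The monodromy induces natural morphisms
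\[
\mu_V:H^\bullet(\t_{1,n}^\Gamma,V)\longrightarrow H^\bullet(\PB_{1,n},V),\qquad
\bar\mu_V:H^\bullet(\bar\t_{1,n}^\Gamma,V)\longrightarrow H^\bullet(\PBr_{1,n},V),
\]
the second one being defined for reduced $V$. On the left we use cochains of degree $0\in\Sigma^n$. For $S\subset\{1,\dots,n\}$ with $|S|\geq2$, put
\[
t_S:=\sum_{i<j\in S}\ \sum_{\chi\in\Sigma}t_{ij}^\chi\in\End(V).
\]
We call $V$ \emph{non-resonant} if no $t_S$ has an eigenvalue in $\{-1,-2,-3,\dots\}$.

\begin{mainthm}
Let $n$, $\tau$ and $\Gamma$ be arbitrary, and let $V$ be a module.
\begin{enumerate}
\item If $V$ is non-resonant, then $\mu_V$ is an isomorphism.
\item If $V$ is reduced, then $\bar\mu_V$ is an isomorphism if and only if $V$ is non-resonant.
\end{enumerate}
\end{mainthm}

The theorem of \cite{CG} follows from the case where $\Gamma$ is finite and $\t_{1,n}^\Gamma$ acts on $V$ by zero, and our proof does not use it. Remark \ref{rem:finite} restates the Main Theorem in the notation of \cite{CG}. We deduce the following in Section \ref{sec:consequences}.
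\begin{itemize}
\item The monodromy functor is fully faithful, and bijective on all $\Ext$ groups, on the modules for which the eigenvalues of all the $t_S$ have real part in $(-\frac12,\frac12]$.
\item The isomorphism of \cite{CG} holds for every compact $\Gamma$. For the largest $\Gamma$, the monodromy also classifies all triangularizable representations of $\PB_{1,n}$.
\item If $\End(V)$ is non-resonant, then $V$ and its monodromy have the same deformations, and every nearby representation is a KZB monodromy.
\end{itemize}
The converse in (2) concerns all degrees together: we do not say in which degree $\bar\mu_V$ fails. We keep $\tau$ fixed, and we do not claim that every representation is a KZB monodromy.

\medskip
\noindent\textbf{Methods and related work.} We argue by induction, forgetting one point at a time. On a fibre we use Deligne's comparison theorem \cite{De}. On the algebraic side we adapt Serre's argument for good groups \cite[I.2.6]{Se}, whose proalgebraic version is studied in \cite{KPT}. We also compute spectra, in the way that is known for the middle convolution of KZ type equations \cite{Os}. The converse comes from an index formula for infinite dimensional modules. Its weights are Euler characteristics of boundary divisors, as in the determinant formulas of Varchenko and Saito--Terasoma \cite{Va,ST}.

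Some special cases have close relatives. Levin and Varchenko \cite{LV} treat rank one local systems on elliptic arrangements with trivial local monodromy. Enriquez and Etingof \cite{EE} give a Tannakian interpretation of $\t_{1,n}$, which is the unipotent analogue of Proposition \ref{prop:universal}. Representations close to the trivial one are studied, for more general varieties, by Hain \cite{Ha} and by Dimca and Papadima \cite{DP}. Abstract formality results for relative completions of quasi-projective varieties are due to Pridham \cite{Pr}.

\medskip
\noindent\textbf{Plan of the paper.}
\begin{itemize}
\item Section \ref{sec:bundles} constructs the connection for compact $\Gamma$, and shows that it is flat and universal.
\item Section \ref{sec:forget} studies the morphism $\t^\Gamma_{1,n}\to\t^\Gamma_{1,n-1}$ and defines $\mu_V$.
\item Section \ref{sec:comparison} proves the Main Theorem.
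\item Section \ref{sec:consequences} contains the applications.
\item An appendix fixes conventions and states the classical results that we quote.
\end{itemize}

\section{Bundles with flat connections for a compact twisting group}\label{sec:bundles}

\subsection{The Lie algebra and its modules}

The character group $\Sigma$ of $\Gamma$ is written additively. It can be any subgroup of $\Hom(\Lambda,\mathrm{U}(1))$. We denote by $e_1,\dots,e_n$ the standard basis of $\Z^n$, and by $d=(d_1,\dots,d_n)$ the elements of $\Sigma^n$.

Let $\t_{1,n}^\Gamma$ be the $\Sigma^n$-graded complex Lie algebra with generators $x_i,y_i$ of degree $0$ and $t_{ij}^\chi=t_{ji}^{-\chi}$ ($i\neq j$, $\chi\in\Sigma$) of degree $\chi(e_i-e_j)$. Put formally $t_{ij}=\sum_\chi t_{ij}^\chi$. The relations, for distinct $i,j,k,l$, are
\begin{align}
&[x_i,x_j]=[y_i,y_j]=0,\tag{R1}\label{R1}\\
&[x_i,y_j]=t_{ij}^0,\qquad [x_i,y_i]=-\textstyle\sum_{j\neq i}t_{ij}^0,\tag{R2}\label{R2}\\
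&[x_k,t_{ij}]=[x_i+x_j,t_{ij}]=0,\qquad [y_k,t_{ij}]=[y_i+y_j,t_{ij}]=0,\tag{R3}\label{R3}\\
&[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0.\tag{R4}\label{R4}
\end{align}
The last two lines are read degree by degree, and each degree contains finitely many terms. The elements $\sum_ix_i$ and $\sum_iy_i$ are central, and $\bar\t^\Gamma_{1,n}$ is the quotient by them.

\begin{definition}
A \emph{module} is a finite dimensional $\Sigma^n$-graded $\t_{1,n}^\Gamma$-module on which the $x_i$ act nilpotently. It is \emph{reduced} if it is a $\bar\t_{1,n}^\Gamma$-module and all its degrees satisfy $\sum_id_i=0$.
\end{definition}

Modules are stable under subquotients, extensions, tensor products and duals. Only finitely many $t_{ij}^\chi$ act non-trivially on a module, so $t_{ij}$ and $t_S$ are well defined operators on it.

\subsection{Bundles}

Let $V$ be a finite dimensional $\Sigma^n$-graded space with commuting nilpotent operators $x_i$ of degree $0$. For $\omega=a+b\tau\in\Lambda$, let $c_i(\omega)$ act on $V_d$ by $d_i(\omega)e^{-2\pi\ii bx_i}$. We denote by $\cV$ the bundle on $E^n$ whose sections are the $V$-valued functions such that $f(\zz+\omega e_i)=c_i(\omega)f(\zz)$. It is \emph{homogeneous}, that is, an iterated extension of line bundles in $\mathrm{Pic}^0(E^n)$.

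\begin{lemma}\label{lem:sections}
The global holomorphic sections of $\cV$ are the constant vectors of degree $0$ killed by all the $x_i$.
\end{lemma}
\begin{proof}
Arguing one variable at a time, we may assume that $n=1$ and $V=V_\chi$. Write $\chi(1)=e^{2\pi\ii c}$ with $c$ real. A section has an expansion $\sum_{m\in c+\Z}f_me^{2\pi\ii mz}$, with $e^{2\pi\ii m\tau}f_m=\chi(\tau)e^{-2\pi\ii x}f_m$. Since $|\chi(\tau)|=1$ and $x$ is nilpotent, $f_m\neq0$ forces $m=0$, $\chi=0$ and $xf_0=0$.
\end{proof}

\subsection{Constructing the connection}

Let $\theta$ be the odd theta function of $\Lambda$, normalized as in \cite{CEE}, and put $F(u,z)=\theta(z+u)/\theta(z)\theta(u)$. For $\chi\in\Sigma$ write $\chi(1)=e^{2\pi\ii c}$ and $\chi(\tau)=e^{2\pi\ii c'}$, and define
\[
F_\chi(u,z):=e^{2\pi\ii cz}F(u+c\tau-c',z),\qquad k_\chi(u,z):=F_\chi(u,z)-\frac{\delta_\chi}{u},
\]
where $\delta_0=1$ and $\delta_\chi=0$ for $\chi\neq0$. For generic $u$, the function $F_\chi(u,\cdot)$ is characterized by having simple poles on $\Lambda$ only, residue $1$ at $0$, and multipliers $\chi(\omega)e^{-2\pi\ii bu}$. The function $k_\chi$ is holomorphic near $u=0$, and
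\begin{equation}\label{eq:k}
k_{-\chi}(-u,-z)=-k_\chi(u,z),\qquad
k_\chi(u,z+\omega)=\chi(\omega)e^{-2\pi\ii bu}k_\chi(u,z)+\delta_\chi\frac{e^{-2\pi\ii bu}-1}{u}.
\end{equation}
On a module $V$ we set, with $z_{ij}=z_i-z_j$,
\[
K_{ij}:=\sum_{\chi\in\Sigma}k_\chi(\ad x_i,z_{ij})(t_{ij}^\chi),\qquad
K_i:=-y_i+\sum_{j\neq i}K_{ij},\qquad \nabla:=d-\sum_iK_i\,dz_i.
\]
All the sums are finite. By \eqref{eq:k} we have $K_{ji}=-K_{ij}$, and the residue of $K_{ij}$ at $z_{ij}=0$ is $t_{ij}$. Put $\varphi_b(u)=(e^{-2\pi\ii bu}-1)/u$. Then \eqref{eq:k} also gives
\begin{equation}\label{eq:equiv}
K_i(\zz+\omega e_j)-\Ad(c_j(\omega))K_i(\zz)=
\begin{cases}
\varphi_b(\ad x_j)\big([x_j,y_i]-t_{ij}^0\big)&\text{if }j\neq i,\\
\varphi_b(\ad x_i)\big([x_i,y_i]+\sum_{k\neq i}t_{ik}^0\big)&\text{if }j=i.
\end{cases}
\end{equation}
This vanishes by \eqref{R2}, so $\nabla$ is a connection on $\cV$ over $\Conf(E,n)$.

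\begin{remark}\label{rem:CG}
Let $\Gamma$ be finite. Up to a rescaling of the $x_i$, $y_i$ and $z_i$, the elements $t_{ij}[\alpha]:=\sum_\chi\chi(\alpha)t_{ij}^\chi$, for $\alpha\in\Gamma$, are the generators of \cite{CG}. The grading encodes the action of $\Gamma^n$, and $\nabla$ is the connection of \cite[\S1]{CG}, written on the base of the $\Gamma^n$-covering.
\end{remark}

\begin{lemma}\label{lem:horizontal}
The horizontal holomorphic sections of $\cV$ over $E^n$ are the invariant vectors of degree $0$. If distinct points $z_1,\dots,z_{n-1}$ of $E$ are fixed, then the holomorphic sections over $z_n\in E$ killed by $\partial_n-K_n$ are the vectors with $d_n=0$ killed by $x_n$, $y_n$ and all the $t_{nj}^\chi$.
\end{lemma}
\begin{proof}
It suffices to prove the second claim. By Lemma \ref{lem:sections}, a section is a constant $v$ with $d_n=0$ and $x_nv=0$. Suppose that $K_nv=0$. Taking residues gives $t_{nj}v=0$, and separating the values of $d_n$ gives $t_{nj}^\chi v=0$. Then $K_{nj}v=0$, so that $y_nv=0$. The converse is clear.
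\end{proof}

\subsection{Flatness}

The following computation is that of \cite{CEE,CG}, carried out degree by degree.

\begin{proposition}\label{prop:flat}
The form $\sum_i K_idz_i$ is closed. If all the relations hold, except possibly $[y_i,y_j]=0$, then $[K_i,K_j]=[y_i,y_j]$. In particular $\nabla$ is flat on every module.
\end{proposition}
\begin{proof}
Closedness follows from $K_{ji}=-K_{ij}$. Since $\sum_ky_k$ commutes with $K_{12}$, expanding the bracket gives $[K_1,K_2]=[y_1,y_2]+\sum_{k>2}C_{12k}$, where
\[
C_{123}:=\sum_{\mathrm{cyc}}\big([K_{21},K_{31}]-[y_1,K_{23}]\big)
\]
is a sum over the cyclic permutations of $1,2,3$. We show that $C_{123}$ vanishes in each degree $d=(d_1,d_2,d_3)$, with $d_1+d_2+d_3=0$. By \eqref{R4}, the element $T=[t_{12},t_{13}]$ is cyclically invariant. Let $T_d$ be its component of degree $d$. The operators $u_i=\ad x_i$ satisfy $(u_1+u_2+u_3)T_d=0$.

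The component of $[K_{21},K_{31}]$ is $k_{d_2}(u_2,z_{21})k_{d_3}(u_3,z_{31})T_d$. The bracket $[y_1,K_{23}]$ only has components with $d_1=0$, and for those
\[
[y_1,u_2^mt_{23}^{d_2}]=-\sum_{a+b=m-1}u_2^a(-u_3)^b[t_{12}^0,t_{23}^{d_2}]=\frac{u_2^m-(-u_3)^m}{u_2+u_3}\,T_d.
\]
Hence the component of $C_{123}$ is obtained by applying to $T_d$ the power series
\[
\sum_{\mathrm{cyc}}\Big(k_{d_2}(u_2,z_{21})k_{d_3}(u_3,z_{31})+\frac{\delta_{d_1}}{u_1}\big(k_{d_2}(u_2,z_{23})+k_{d_3}(u_3,z_{32})\big)\Big).
\]
Since $\sum_{\mathrm{cyc}}1/u_2u_3=0$, this equals $\sum_{\mathrm{cyc}}F_{d_2}(u_2,z_{21})F_{d_3}(u_3,z_{31})$. As a function of $z_1$, the last sum has multipliers $d_1(\omega)e^{-2\pi\ii bu_1}$, and its residues at $z_2$ and $z_3$ cancel. For generic $u_1$ it is therefore a holomorphic section of a non-trivial line bundle of degree $0$, so it vanishes.
\end{proof}

Thus $\PB_{1,n}$ acts on every module. The action is functorial, and it is compatible with tensor products because the $K_i$ are Lie series. If $V$ is reduced, then $(\cV,\nabla)$ descends to $\Conf(E,n)/E$, and the action factors through $\PBr_{1,n}$.

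\subsection{Universality}

By a \emph{Fuchsian system} we mean a homogeneous bundle on $E^n$ with a flat connection whose matrix, in local holomorphic frames, is a sum of a holomorphic form and of terms $A_{ij}\,d\log z_{ij}$. Here $A_{ij}$ is holomorphic and $z_{ij}$ is a local equation of a diagonal.

\begin{proposition}\label{prop:universal}
If $\Sigma=\Hom(\Lambda,\mathrm U(1))$, then $V\mapsto(\cV,\nabla)$ is an equivalence from modules to Fuchsian systems.
\end{proposition}
\begin{proof}
Full faithfulness is Lemma \ref{lem:horizontal} applied to $V^*\otimes W$. Consider a Fuchsian system. By \S\ref{app:Mukai}, its bundle is the bundle $\cV$ attached to some $(V,x_i)$. Write the connection as $d-\sum L_idz_i$. The residue $t_{ij}$ of $\sum L_idz_i$ along $z_i=z_j$ is a holomorphic section of $\End(\cV)$ over that diagonal. By Lemma \ref{lem:sections} it is constant, its components have degrees of the form $\chi(e_i-e_j)$, and it commutes with $x_k$ and $x_i+x_j$. We can therefore form $K_{ij}$.

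The functions $y_i:=\sum_jK_{ij}-L_i$ are holomorphic on $\C^n$. By \eqref{eq:k} they transform like sections of $\End(\cV)$, up to additive constants of degree $0$ which vanish for $\omega=1$. Lemma \ref{lem:sections} shows that $y_i$ has degree $0$ and has constant derivatives. Being $1$-periodic, it is constant. So $L_i=K_i$, and \eqref{eq:equiv} gives \eqref{R2}, because $\varphi_1(\ad x_j)$ is invertible.

Flatness now says that the $K_i$ commute. Taking residues, we find that $t_{ij}$ commutes with $K_k$ and with $K_i+K_j$ on the divisor $z_i=z_j$. A second residue gives \eqref{R4}. It follows that $t_{ij}$ commutes with $K_{kl}$ and with $K_{ki}+K_{kj}$ on that divisor, hence with $y_k$ and $y_i+y_j$. Finally $[y_i,y_j]=0$ by Proposition \ref{prop:flat}.
\end{proof}

\section{Forgetting a point}\label{sec:forget}

From now on we treat the two cases of the Main Theorem together. The pair $(\t_n,P_n)$ is either $(\t^\Gamma_{1,n},\PB_{1,n})$ or $(\bar\t^\Gamma_{1,n},\PBr_{1,n})$. In the second case all modules, and all degrees, are taken to be reduced.

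\subsection{The kernel}

Let $n\geq2$, and let $\f$ be the Lie algebra with generators $x$, $y$, $t_j^\chi$ ($j<n$, $\chi\in\Sigma$) and the single relation
\[
r:=[x,y]+\textstyle\sum_jt_j^0=0.
\]
It is a free non-abelian Lie algebra. It maps to $\t_n$ by $x\mapsto x_n$, $y\mapsto y_n$ and $t_j^\chi\mapsto t_{nj}^\chi$, and we grade it accordingly. For trivial $\Gamma$ the next lemma is well known (see \cite{Be}).

\begin{lemma}\label{lem:kernel}
The sequence $0\to\f\to\t_n\to\t_{n-1}\to0$ is exact.
\end{lemma}
\begin{proof}
For distinct $i,j<n$, define derivations of the free Lie algebra on $x,y,t_j^\chi$ by
\begin{align*}
X_i&:\ y\mapsto t_i^0,\quad t_i\mapsto-[x,t_i],\\
Y_i&:\ x\mapsto -t_i^0,\quad t_i\mapsto-[y,t_i],\\
T_{ij}&:\ t_i\mapsto[t_i,t_j],\quad t_j\mapsto[t_j,t_i],
\end{align*}
the other generators being sent to $0$. These formulas are read degree by degree; for instance $T_{ij}^\chi(t_i^\psi)=[t_i^{\psi-\chi},t_j^\chi]$. All these derivations kill $r$, so they act on $\f$. They describe the brackets of $x_i$, $y_i$, $t_{ij}$ with the image of $\f$ in $\t_n$. Hence this image is an ideal, and the quotient has the presentation of $\t_{n-1}$.

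For injectivity, we check that $X_i$, $Y_i$, $T_{ij}^\chi$ and $\ad x$, $\ad y$, $\ad t_j^\chi$ satisfy the relations of $\t_n$ as derivations of $\f$. This suffices, as $\f$ has trivial centre.

We have $\sum_iX_i=-\ad x$ and $\sum_iY_i=-\ad y$. So the second relation in \eqref{R2}, and the relations involving $x_i+x_j$ or $y_i+y_j$, follow from the others. Those among the others that involve the index $n$ hold by construction. Evaluating on generators gives at once
\[
[X_i,X_j]=[Y_i,Y_j]=[X_k,T_{ij}]=[Y_k,T_{ij}]=[T_{ij},T_{kl}]=0.
\]
The derivation $[X_i,Y_j]$ sends $t_i$ to $[t_i,t_j^0]$, sends $t_j$ to $[t_j,t_i^0]$, and kills the other generators, so it equals $T_{ij}^0$. Finally $[T_{ij},T_{ik}+T_{jk}]$ sends $t_k$ to $[t_k,[t_i,t_j]+[t_j,t_i]]=0$, and sends $t_i$ to
\[
[[t_i,t_j],t_k]-[[t_i,t_k],t_j]-[t_i,[t_j,t_k]]=0.
\]
The case of $t_j$ is symmetric. Each monomial here contains each of $t_i,t_j,t_k$ once, so its characters are determined by its degree, and the computation is valid degree by degree.
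\end{proof}

\subsection{Direct images}

A $\t_{n-1}$-module $N$ gives a $\t_n$-module $p^*N$, concentrated in $d_n=0$. The formula for $\nabla$ shows that $P_n$ acts on $p^*N$ through $P_{n-1}$.

For a $\t_n$-module $V$, let $V^\circ$ be the sum of the components with $d_n=0$. Let $Z(V)$ be the span of the homogeneous derivations $\f\to V$ whose degree satisfies $d_n=0$. We denote by $R^0V$ and $R^1V$ the kernel and the cokernel of the coboundary map $V^\circ\to Z(V)$. The functor $R^0$ is right adjoint to $p^*$. Since $\f$ is free, $R^1$ is its only non-zero higher derived functor on the category of all graded modules. The Hochschild--Serre spectral sequence in that category reads
\begin{equation}\label{eq:HS}
\Ext^a_{\t_{n-1}}(N,R^bV)\Longrightarrow\Ext^{a+b}_{\t_n}(p^*N,V).
\end{equation}

A derivation $c\in Z(V)$ is determined by $c(x),c(y)\in V^\circ$ and by the vectors $c_j:=\sum_\chi c(t_j^\chi)\in V$, because $c(t_j^\chi)$ is the part of $c_j$ with $d_n=\chi$. The only constraint is $c(r)=0$. We thus have an exact sequence
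\begin{equation}\label{eq:Z}
0\longrightarrow Z(V)\longrightarrow (V^\circ)^{\oplus2}\oplus V^{\oplus(n-1)}\xrightarrow{\ c\,\mapsto\, c(r)\ }V^\circ\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:spectrum}
Let $V$ be a module.
\begin{enumerate}
\item $R^0V$ and $R^1V$ are modules, and $\dim R^1V-\dim R^0V=(n-1)\dim V$.
\item Let $S\subset\{1,\dots,n-1\}$ with $|S|\geq2$. Then $t_S$ acts on \eqref{eq:Z}, in the given way on each copy of $V^\circ$. The summand $V^{\oplus(n-1)}$ has a natural $t_S$-stable filtration whose quotients are $n-|S|$ copies of $(V,t_S)$ and $|S|-1$ copies of $(V,t_{S\cup\{n\}})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The dimension formula follows from \eqref{eq:Z}. For $i<n$ we have $(x_ic)(f)=x_ic(f)-c(X_if)$, that is,
\begin{gather*}
(x_ic)(x)=x_ic(x),\qquad (x_ic)(y)=x_ic(y)-c(t_i^0),\\
(x_ic)_i=(x_i+x_n)c_i-t_{ni}c(x),\qquad (x_ic)_j=x_ic_j\quad(j\neq i).
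\end{gather*}
This action is triangular with nilpotent diagonal blocks, so it is nilpotent.

(2) The middle term of \eqref{eq:Z} consists of derivations of the free Lie algebra on $x,y,t_j^\chi$, and the $T_{ij}^\chi$ kill $r$. So the sequence is equivariant. The operator $t_S$ acts on $c(x)$, on $c(y)$, and on $c_j$ for $j\notin S$, as it does on $V$. For $j\in S$, put $\sigma=\sum_{i\in S}c_i$. Then
\[
(t_Sc)_j=t_Sc_j-\sum_{i\in S}(t_{nj}c_i-t_{ni}c_j)=t_{S\cup\{n\}}c_j-t_{nj}\sigma .
\]
Summing over $j\in S$ shows that $\sigma$ is sent to $t_S\sigma$. On the kernel of $\sigma:V^{\oplus S}\to V$, the action is by $t_{S\cup\{n\}}$.
\end{proof}

\subsection{The comparison morphism}

Let $\cI_n$ be the category of \emph{ind-modules}, that is, graded $\t_n$-modules which are unions of modules. It has enough injectives: take the largest ind-submodule of an injective graded module. We extend $H^q(\t_n,-)$, $Z$, $R^0$ and $R^1$ to $\cI_n$ by filtered colimits. The long exact sequences, the sequence \eqref{eq:Z} and Lemma \ref{lem:spectrum}(2) extend as well. The group $P_n$ acts on ind-modules.

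For $n=1$ we will use the ind-module $O=\C[u,v]$ of degree $0$, where $x_1=\partial_u$ and $y_1=\partial_v$.

\begin{proposition}\label{prop:efface}
Let $I$ be injective in $\cI_n$. Then $H^q(\t_n,I)=0$ for $q>0$, and $R^1I=0$ if $n\geq2$.
\end{proposition}
\begin{proof}
For $n=1$ the reduced Lie algebra is zero. In the non-reduced case, a simple module $L$ is one dimensional, and $H^\bullet(\t_1,L)=0$ unless $L$ is trivial. Moreover $H^q(\t_1,O)=0$ for $q>0$. So $L\otimes O$ has no higher cohomology, and the same holds for $I\otimes O$. Now $I$ is a direct summand of $I\otimes O$.

Let $n\geq2$. We first show that every module $V$ embeds in a module $V''$ such that the map $R^1V\to R^1V''$ is zero. Put $N=R^1V$. The differential $d_2$ of \eqref{eq:HS} sends $\mathrm{id}_N$ to a class
\[
o\in\Ext^2_{\t_{n-1}}(N,R^0V)=H^2(\t_{n-1},N^*\otimes R^0V).
\]
Embed $R^0V$ in an injective object $J$ of $\cI_{n-1}$. Then $N^*\otimes J$ is injective, so by induction $o$ vanishes in $H^2(\t_{n-1},N^*\otimes A)$ for some module $A$ with $R^0V\subset A\subset J$.

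Let $V'\supset V$ be the pushout of $V$ and $p^*A$ over $p^*R^0V$. The map $R^0V\to R^0V'$ factors through $A$. By naturality, the map $N\to R^1V'$ is then killed by $d_2$. It is therefore the connecting map of an extension $0\to V'\to V''\to p^*N\to0$, and $V''$ has the required property.

If $V\subset I$, then the inclusion extends to $V''$. Hence $R^1I=0$. Moreover $R^0I$ is injective, since $p^*$ is exact. Taking the colimit of \eqref{eq:HS} with $N=\C$, we get $H^q(\t_n,I)=H^q(\t_{n-1},R^0I)=0$ for $q>0$.
\end{proof}

So $H^\bullet(\t_n,-)$ and $R^\bullet$ are the derived functors, on $\cI_n$, of $H^0(\t_n,-)$ and $R^0$. In particular they are universal $\delta$-functors. An invariant vector of degree $0$ is fixed by $P_n$.

\begin{definition}
The \emph{comparison morphism} $H^\bullet(\t_n,V)\to H^\bullet(P_n,V)$ is the unique morphism of $\delta$-functors on $\cI_n$ which is this inclusion in degree $0$. It is denoted by $\mu_V$, or by $\bar\mu_V$ in the reduced case.
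\end{definition}

In degree $1$ it sends an extension of modules to the extension formed by their monodromy representations. If $I^\bullet$ is an injective resolution of an ind-module $V$, or of a bounded below complex, we put
\[
\Delta_n(V):=\Cone\big(H^0(\t_n,I^\bullet)\longrightarrow\RH(P_n,I^\bullet)\big).
\]
Here $\RH(G,-)$ denotes the complex computing the cohomology of a group $G$. The functor $\Delta_n$ is triangulated, and $\Delta_n(V)\simeq0$ exactly when the comparison morphism is bijective. This property is stable under extensions and, by \S\ref{app:groups}, under filtered colimits.

\section{The comparison theorem}\label{sec:comparison}

\subsection{The comparison on a fibre}

Let $n\geq2$, and let $\pi$ be the kernel of $P_n\to P_{n-1}$. It is the fundamental group of $E-D$, where $D=\{z_1,\dots,z_{n-1}\}$. For an injective resolution $I^\bullet$ of $V\in\cI_n$, consider the complex of $P_{n-1}$-modules
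\[
\Phi(V):=\Cone\big(R^0I^\bullet\longrightarrow\RH(\pi,I^\bullet)\big).
\]
The complex $R^0I^\bullet$ consists of injectives, and its cohomology objects are $R^0V$ and $R^1V$. The map defining $\Delta_n(V)$ factors as
\[
H^0(\t_{n-1},R^0I^\bullet)\longrightarrow\RH(P_{n-1},R^0I^\bullet)\longrightarrow\RH\big(P_{n-1},\RH(\pi,I^\bullet)\big).
\]
We obtain two distinguished triangles
\begin{equation}\label{eq:triangles}
\begin{gathered}
\Delta_{n-1}(R^0I^\bullet)\longrightarrow\Delta_n(V)\longrightarrow\RH(P_{n-1},\Phi(V)),\\
\Delta_{n-1}(R^0V)\longrightarrow\Delta_{n-1}(R^0I^\bullet)\longrightarrow\Delta_{n-1}(R^1V)[-1].
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:fibre}
The cohomology groups of $\Phi(V)$ have the same dimensions as those of a complex $\Pi(V)$, in degrees $0$ and $1$, which has an exhaustive increasing filtration with quotients
\[
V\xrightarrow{\ t_{nj}+k\ }V\qquad(1\leq j<n,\ k\geq1).
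\]
\end{lemma}
\begin{proof}
Assume first that $V$ is a module, and restrict $(\cV,\nabla)$ to the curve $z_n\in E$. Let $\HH^\bullet(V)$ be the hypercohomology of the logarithmic complex $\cV\to\cV\otimes\Omega^1_E(D)$. It is a $\delta$-functor in $V$, and $\HH^0(V)=R^0V$ by Lemma \ref{lem:horizontal}. By universality we get a morphism of $\delta$-functors $R^\bullet V\to\HH^\bullet(V)$. We claim that it is bijective.

Choose an exact sequence of modules $0\to V\to V''\to W\to0$ such that $R^1V\to R^1V''$ is zero. Then
\[
R^1V=\coker\big(\HH^0(V'')\to\HH^0(W)\big)
\]
injects into $\HH^1(V)$. The bundle $\cV$ is filtered by line bundles of degree $0$. Hence $\HH^2(V)=0$, and Riemann--Roch gives $\dim\HH^1(V)-\dim\HH^0(V)=(n-1)\dim V$. The claim now follows from Lemma \ref{lem:spectrum}(1).

By \S\ref{app:Deligne}, the de Rham complex with poles of arbitrary order on $D$ computes $H^\bullet(\pi,V)$. Let $\Pi(V)$ be its quotient by the logarithmic complex, which is supported on $D$. We get a natural long exact sequence
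\[
\cdots\to R^qV\to H^q(\pi,V)\to H^q(\Pi(V))\to R^{q+1}V\to\cdots .
\]
By universality, the maps $R^qV\to H^q(\pi,V)$ are the ones that occur in the definition of $\Phi(V)$. This gives the equality of dimensions. Filter $\Pi(V)$ by the order of the pole at each point of $D$. If $w=z_n-z_j$, then $\nabla(w^{-k}v)=-w^{-k}(k+t_{nj})v\,dw/w$ up to poles of lower order, which identifies the quotients.

Everything is natural in $V$, so the case of ind-modules follows by taking colimits.
\end{proof}

\subsection{Non-resonance is sufficient}

\begin{proposition}\label{prop:sufficient}
If $V$ is a non-resonant module, then $\Delta_n(V)\simeq0$.
\end{proposition}
\begin{proof}
Let $n=1$. In the reduced case $\t_1$ and $P_1$ are trivial. In the non-reduced case it suffices to treat simple modules. If such a module has degree $\chi$, and $y_1$ acts by $\eta$, then $\omega\in\Lambda=P_1$ acts by $(\chi(\omega)e^{\eta\omega})^{-1}$. This character is trivial only if $\eta=0$ and $\chi=0$. For all other simple modules both cohomologies vanish.

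The elements $1$ and $\tau$ of $\Lambda$ act on $O$ by $\exp(-y_1)$ and $\exp(2\pi\ii x_1-\tau y_1)$, which are translations in two independent directions. So $H^\bullet(\Lambda,O)$ is $\C$ in degree $0$, and $\Delta_1(O)\simeq0$. The resolution $0\to\C\to O\to O^{\oplus2}\to O\to0$ then gives $\Delta_1(\C)\simeq0$.

Let $n\geq2$. By Lemma \ref{lem:fibre}, $\Phi(V)$ is acyclic. By Lemma \ref{lem:spectrum}, every eigenvalue of $t_S$ on $R^0V$ or $R^1V$ is an eigenvalue of $t_S$ or of $t_{S\cup\{n\}}$ on $V$. So these two modules are non-resonant, and we conclude by induction from \eqref{eq:triangles}.
\end{proof}

\subsection{An index formula}

For the rest of this section we are in the reduced case. We write $\eu$ for the Euler characteristic of a complex with finite dimensional total cohomology.

Call a locally finite operator $T$ on a vector space \emph{tame} if $\sum_{k\geq1}\dim\ker(T+k)$ is finite. Equivalently, the sum of its generalized eigenspaces for negative integers is an Artinian $\C[T]$-module. Tameness is therefore stable under subquotients and extensions. If $T$ is tame, then $T+k$ is bijective for almost all $k\geq1$ and always has finite dimensional cokernel. The integer
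\[
\rho(T):=\sum_{k\geq1}\big(\dim\ker(T+k)-\dim\coker(T+k)\big)
\]
is additive in short exact sequences. We say that an ind-module $W$ is \emph{tame} if all the $t_S$ are tame on it, and we then write $\rho_S(W)$ for $\rho(t_S)$.

\begin{proposition}\label{prop:index}
If $W$ is a tame reduced ind-module, then $\Delta_n(W)$ has finite dimensional total cohomology, and
\[
\eu\Delta_n(W)=(-1)^n\sum_{|S|\geq2}(|S|-2)!\,(n-|S|)!\;\rho_S(W).
\]
\end{proposition}
\begin{proof}
For $n=1$ both sides are zero. Let $n\geq2$. By Lemma \ref{lem:fibre}, $\Phi(W)$ has finite dimensional cohomology, with Euler characteristic $\sum_{j<n}\rho_{\{j,n\}}(W)$. By \S\ref{app:groups},
\[
\eu\RH(P_{n-1},\Phi(W))=(-1)^n(n-2)!\sum_{j<n}\rho_{\{j,n\}}(W).
\]
This accounts for the subsets of the form $\{j,n\}$.

By Lemma \ref{lem:spectrum}(2), the ind-modules $R^0W$ and $R^1W$ are tame. For $S\subset\{1,\dots,n-1\}$ of cardinality $s\geq2$, the contributions of the copies of $W^\circ$ cancel, and
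\[
\rho_S(R^1W)-\rho_S(R^0W)=(n-s)\rho_S(W)+(s-1)\rho_{S\cup\{n\}}(W).
\]
By induction, $\eu\Delta_{n-1}(R^0W)-\eu\Delta_{n-1}(R^1W)$ is thus equal to
\[
(-1)^n\sum_{S}\Big((s-2)!\,(n-s)!\,\rho_S(W)+(s-1)!\,(n-s-1)!\,\rho_{S\cup\{n\}}(W)\Big).
\]
This accounts for all the other subsets, and \eqref{eq:triangles} gives the result.
\end{proof}

\subsection{Non-resonance is necessary}

All the $\rho_S$ vanish on finite dimensional modules. To detect resonance, we tensor with an infinite iterated extension of trivial modules.

\begin{proposition}\label{prop:necessary}
If $V$ is a reduced module and $\Delta_n(V)\simeq0$, then $V$ is non-resonant.
\end{proposition}
\begin{proof}
Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$. Choose distinct powers of two $a_{ij}$, for $i<j$. Let $M_{ij}=\C[\epsilon]^2$, placed in degree $0$, with
\[
x_i=-x_j=e,\qquad y_i=-y_j=a_{ij}\epsilon f,\qquad t_{ij}^0=-a_{ij}\epsilon h,
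\]
and all the other generators acting by zero. The relations of $\bar\t^\Gamma_{1,n}$ hold. Put $Q=\C[\epsilon,\epsilon^{-1}]/\C[\epsilon]$, and let $M$ be the tensor product over $\C[\epsilon]$ of $Q$ and of all the $M_{ij}$.

On $\ker\epsilon^{m+1}/\ker\epsilon^m$, the $y_i$ and the $t_{ij}$ vanish and the $x_i$ are commuting nilpotent operators. So $M$ is a union of iterated extensions of the trivial module. Hence $W=V\otimes M$ is a union of iterated extensions of $V$, and $\Delta_n(W)\simeq0$.

Now fix $S$. In the standard bases, $M$ is a sum of $2^{\binom n2}$ copies of $Q$. On each of them $t_S$ acts by $a\epsilon$, where $a=\sum_{i<j\in S}\pm a_{ij}$ is not zero. The operator $\lambda+k+a\epsilon$ on $Q$ is bijective if $\lambda\neq-k$. If $\lambda=-k$, it is surjective with one dimensional kernel. Using a $t_S$-stable flag of $V$, we see that $W$ is tame and that
\[
\rho_S(W)=2^{\binom n2}\,m_S,
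\]
where $m_S$ is the number of negative integer eigenvalues of $t_S$ on $V$, counted with multiplicity. Proposition \ref{prop:index} gives
\[
\sum_{|S|\geq2}(|S|-2)!\,(n-|S|)!\;m_S=0.
\]
All the terms are non-negative, so every $m_S$ vanishes.
\end{proof}

Propositions \ref{prop:sufficient} and \ref{prop:necessary} together prove the Main Theorem.

\begin{remark}
The converse has to be stated for the reduced groups. If $\sum_iy_i$ acts on $V$ by a non-zero scalar, then the source and the target of $\mu_V$ both vanish, whatever the eigenvalues of the $t_S$ are.
\end{remark}

\begin{remark}\label{rem:finite}
Let $\Gamma$ be finite, and let $\PBr{}^\Gamma_{1,n}$ be the kernel of $\PBr_{1,n}\to\Gamma^n/\Gamma$. Let $V$ be a finite dimensional \emph{ungraded} $\bar\t^\Gamma_{1,n}$-module on which the $x_i$ are nilpotent. The sum of its twists by $\Gamma^n/\Gamma$ is a reduced module, whose monodromy is induced from that of the connection of \cite{CG} on $V$. By Shapiro's lemma, the Main Theorem says that the map from ordinary Lie algebra cohomology
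\[
H^\bullet(\bar\t^\Gamma_{1,n},V)\longrightarrow H^\bullet(\PBr{}^\Gamma_{1,n},V)
\]
is bijective if and only if no operator $\sum_{i<j\in S}t_{ij}[\alpha_i-\alpha_j]$, with $(\alpha_i)\in\Gamma^S$, has a negative integer eigenvalue.
\end{remark}

\section{Consequences for representations of the braid group}\label{sec:consequences}

\subsection{Morphisms and extensions}

\begin{corollary}\label{cor:ext}
For each $S$, choose a subset $Z_S\subset\C$ in which no two elements differ by a non-zero integer. Let $\mathcal S$ be the category of modules on which every $t_S$ has its eigenvalues in $Z_S$. Then
\[
\Ext^q_{\t_n}(V,W)\simeq\Ext^q_{P_n}(V,W)\qquad\text{for all }V,W\in\mathcal S\text{ and }q\geq0.
\]
The monodromy functor is fully faithful on $\mathcal S$, and its essential image is closed under extensions.
\end{corollary}
\begin{proof}
The eigenvalues of $t_S$ on $V^*\otimes W$ are differences of elements of $Z_S$, so the Main Theorem applies to this module. The last sentence follows from the cases $q=0,1$, since $\mathcal S$ is closed under extensions.
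\end{proof}

\subsection{Completions}

Let $\Gamma_\C$ be the diagonalizable group with character group $\Sigma$. Let $\hat\t^\Gamma_{1,n}$ be the inverse limit of the finite dimensional nilpotent graded quotients of $\t^\Gamma_{1,n}$.

\begin{corollary}\label{cor:completion}
\begin{enumerate}
\item For every compact $\Gamma$, the monodromy identifies the completion of $\PB_{1,n}$ relative to $\PB_{1,n}\to\Gamma_\C^n$ with $\exp(\hat\t^\Gamma_{1,n})\rtimes\Gamma_\C^n$.
\item If $\Sigma=\Hom(\Lambda,\mathrm U(1))$, the monodromy is a tensor equivalence from iterated extensions of one dimensional modules to all finite dimensional triangularizable representations of $\PB_{1,n}$.
\end{enumerate}
\end{corollary}
\begin{proof}
A one dimensional module is given by its degree $d\in\Sigma^n$ and by the eigenvalues $\eta\in\C^n$ of the $y_i$. The other generators act by zero. Its monodromy is the character $\boldsymbol\omega\mapsto(d(\boldsymbol\omega)e^{\eta\cdot\boldsymbol\omega})^{-1}$ of $\Lambda^n$, which is the abelianization of $\PB_{1,n}$. Every character of $\Lambda^n$ has this form for a unique unitary $d$ and a unique $\eta$. So (2) follows from Corollary \ref{cor:ext} with $Z_S=\{0\}$.

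In the same way, taking $\eta=0$, nilpotent modules correspond to iterated extensions of characters in $\Sigma^n$. These two tensor categories are the categories of representations of the two groups in (1), and the equivalence preserves the underlying vector spaces.
\end{proof}

For finite $\Gamma$, part (1) is the isomorphism of \cite[\S5]{CG}. The version for the full braid group follows, since all our formulas are equivariant under permutations.

\subsection{Deformations}

\begin{corollary}\label{cor:def}
Let $V$ be a module such that, for every $S$, no two eigenvalues of $t_S$ differ by a non-zero integer.
\begin{enumerate}
\item For every local Artin $\C$-algebra $A$, the monodromy is an equivalence between the groupoid of deformations of $V$ over $A$ and that of its monodromy representation.
\item Every representation $P_n\to\mathrm{GL}(V)$ close enough to the monodromy of $V$ is conjugate to the monodromy of $\nabla$ for a nearby graded $\t_n$-module structure on $V$. In this structure the $x_i$ have small eigenvalues, not necessarily zero.
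\end{enumerate}
\end{corollary}
\begin{proof}
(1) On either side, a deformation is an iterated extension of copies of $V$, equipped with an action of $A$ that makes it free. Apply Corollary \ref{cor:ext}, with $Z_S$ the spectrum of $t_S$ on $V$.

(2) Graded $\t_n$-module structures on the graded space $V$ form an affine scheme $\mathcal R$ of finite type. The construction of $\nabla$ and the proof of its flatness only use identities between functions holomorphic near $u=0$. They remain valid, by holomorphic functional calculus, when the $x_i$ have small eigenvalues. Conjugating the monodromy therefore defines a germ of holomorphic map
\[
\mathrm{GL}(V)\times\mathcal R\longrightarrow\Hom(P_n,\mathrm{GL}(V))
\]
at the point $(1,V)$. By (1) it has the infinitesimal lifting property. So it is smooth, and it has a local section.
\end{proof}

\begin{example}
Let $\Gamma=\Lambda/N\Lambda$ be embedded in $\mathrm{PGL}_N$ by the clock and shift matrices, so that $\mathfrak{sl}_N^\Gamma=0$. Let $V_1,\dots,V_n$ be finite dimensional representations of $\mathrm{PGL}_N$, let $\Omega$ be the Casimir tensor, and let $\hbar\in\C$. The space $V=(V_1\otimes\cdots\otimes V_n)^\Gamma$ is a reduced module with $x_i=y_i=0$ and $t_{ij}=\hbar\,\Omega_{ij}$. This is a special case of the realizations of \cite[\S4]{CG}, and $\nabla$ is the elliptic KZ connection of Belavin's $r$-matrix.

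The map $\bar\mu_V$ fails to be bijective exactly when $\hbar=-k/\lambda$, where $k\geq1$ is an integer and $\lambda$ is a non-zero eigenvalue of some $\sum_{i<j\in S}\Omega_{ij}$ on $V$. These eigenvalues are rational. In particular, Corollary \ref{cor:def} applies for every irrational $\hbar$.
\end{example}

\appendix
\section{Conventions and quoted results}

\subsection{Braid groups}\label{app:groups}
We fix a base point of $\Conf(E,n)$ and a lift of it to $\C^n$. This identifies the fibre of the local system of horizontal sections with $V$. Forgetting the last point is a fibration with fibre $E$ minus $n-1$ points (Fadell--Neuwirth), in the reduced and in the non-reduced case. Hence $P_n$ has a finite classifying space, its cohomology commutes with filtered colimits, and $1\to\pi\to P_n\to P_{n-1}\to1$ is exact. For a finite dimensional representation $N$ of $\PBr_{1,n}$, we get
\[
\eu\RH(\PBr_{1,n},N)=(-1)^{n-1}(n-1)!\,\dim N .
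\]

\subsection{Deligne's comparison theorem}\label{app:Deligne}
Let $\cV$ be a bundle on a compact curve, with a connection having simple poles on a finite set $D$. Then the hypercohomology of $\cV(*D)\to\cV\otimes\Omega^1(*D)$ is naturally isomorphic to the cohomology of the complement of $D$ with coefficients in the local system of horizontal sections \cite[II.6]{De}. No assumption on the residues is needed.

\subsection{Homogeneous bundles}\label{app:Mukai}
The Fourier--Mukai transform is an equivalence between coherent sheaves of finite length on $\mathrm{Pic}^0(E^n)$ and homogeneous bundles on $E^n$ \cite{Mu}. The points of $\mathrm{Pic}^0(E^n)$ are the unitary characters $d$ of $\Lambda^n$. The multipliers $d_i(\omega)e^{-2\pi\ii bx_i}$ define local coordinates $x_1,\dots,x_n$ at $d$. So every homogeneous bundle is isomorphic to one of the bundles $\cV$ of Section \ref{sec:bundles}, with $\Sigma=\Hom(\Lambda,\mathrm U(1))$. This is used only in Proposition \ref{prop:universal}.

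\begin{thebibliography}{99}

\bibitem{Be} R.~Bezrukavnikov, \textit{Koszul DG-algebras arising from configuration spaces}, Geom. Funct. Anal. \textbf{4} (1994), 119--135.

\bibitem{CEE} D.~Calaque, B.~Enriquez \& P.~Etingof, \textit{Universal KZB equations: the elliptic case}, in Algebra, Arithmetic, and Geometry I, Progr. Math. \textbf{269}, 165--266.

\bibitem{CG} D.~Calaque \& M.~Gonzalez, \textit{On the universal ellipsitomic KZB connection}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1908.03887.

\bibitem{De} P.~Deligne, \textit{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem{DP} A.~Dimca \& S.~Papadima, \textit{Non-abelian cohomology jump loci from an analytic viewpoint}, Commun. Contemp. Math. \textbf{16} (2014).

\bibitem{EE} B.~Enriquez \& P.~Etingof, \textit{A Tannakian interpretation of the elliptic infinitesimal braid Lie algebras}, arXiv:1709.03430.

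\bibitem{ESV} H.~Esnault, V.~Schechtman \& E.~Viehweg, \textit{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.

\bibitem{Ha} R.~Hain, \textit{On a generalization of Hilbert's 21st problem}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 609--627.

\bibitem{Ho} E.~Hopper, \textit{The universal elliptic KZB connection in higher level}, arXiv:2107.14320.

\bibitem{KPT} L.~Katzarkov, T.~Pantev \& B.~To\"en, \textit{Algebraic and topological aspects of the schematization functor}, Compos. Math. \textbf{145} (2009), 633--686.

\bibitem{Ko} T.~Kohno, \textit{S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses pures}, Invent. Math. \textbf{82} (1985), 57--75.

\bibitem{LV} A.~Levin \& A.~Varchenko, \textit{Cohomology of the complement to an elliptic arrangement}, in Configuration Spaces, CRM Series \textbf{14} (2012), 373--388.

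\bibitem{Mu} S.~Mukai, \textit{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Os} T.~Oshima, \textit{Transformations of KZ type equations}, RIMS K\^oky\^uroku Bessatsu \textbf{B61} (2017).

\bibitem{Pr} J.~Pridham, \textit{Real non-abelian mixed Hodge structures for quasi-projective varieties: formality and splitting}, Mem. Amer. Math. Soc. \textbf{243} (2016).

\bibitem{ST} T.~Saito \& T.~Terasoma, \textit{Determinant of period integrals}, J. Amer. Math. Soc. \textbf{10} (1997), 865--937.

\bibitem{STV} V.~Schechtman, H.~Terao \& A.~Varchenko, \textit{Local systems over complements of hyperplanes and the Kac--Kazhdan conditions for singular vectors}, J. Pure Appl. Algebra \textbf{100} (1995), 93--102.

\bibitem{Se} J.-P.~Serre, \textit{Cohomologie galoisienne}, Lecture Notes in Math. \textbf{5}, Springer, 1964.

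\bibitem{TLY} V.~Toledano Laredo \& Y.~Yang, \textit{Universal KZB equations for arbitrary root systems}, arXiv:1801.10259.

\bibitem{Va} A.~Varchenko, \textit{The Euler beta-function, the Vandermonde determinant, the Legendre equation, and critical values of linear functions on a configuration of hyperplanes I}, Math. USSR-Izv. \textbf{35} (1990).

\end{thebibliography}
\end{document}
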